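\documentclass[a4paper,UKenglish]{lipics-v2021}

\title{On the Complexity of Fluted Languages with a Transitive Relation}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Fluted Languages with a Transitive Relation}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Logic}
\keywords{fluted fragment, transitivity, counting quantifiers, satisfiability}
\nolinenumbers
\hideLIPIcs

\newcommand{\FL}{\mathcal{FL}}
\newcommand{\FLC}{\mathcal{FLC}}
\newcommand{\pT}{{+}T}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ftp}{\mathsf{ftp}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\NExp}{\textsc{NExpTime}}
\newcommand{\ExpSp}{\textsc{ExpSpace}}
\newcommand{\pre}{^{\triangleleft}}
\newcommand{\suf}{^{\triangleright}}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the fluted fragment with one transitive relation for every number $m\geq2$ of variables. For $m\geq3$, satisfiability and finite satisfiability are $(m{-}1)$-\NExp-complete, with or without equality and counting quantifiers. The earlier upper bounds were $m$-\NExp{} or $(m{+}1)$-\NExp, and the earlier lower bounds were $\lfloor m/2\rfloor$-\NExp{} and \ExpSp. For $m=2$, both problems are \ExpSp-complete without counting and 2-\NExp-complete with counting, again regardless of equality. The upper bounds adapt the rewiring behind Kojelis's homogeneous models: we let one group of elements stand in for another in a way that preserves transitivity.
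\end{abstract}

\section{Introduction}

In the \emph{fluted fragment} $\FL$ of first-order logic, the arguments of every atom are the most recently quantified variables, taken in the order of their quantification. If we admit counting quantifiers and read $T$ as ``is a superior of'', then ``Every manager has at least two subordinates whom they recommend to every client'' becomes
\begin{equation}\label{eq:ex}
\forall x_1\Big(mgr(x_1)\to\exists_{[\geq2]}x_2\big(T(x_1,x_2)\wedge\forall x_3(client(x_3)\to rec(x_1,x_2,x_3))\big)\Big).
\end{equation}
No fluted sentence can add that a superior of a superior is again a superior. Transitivity must be imposed on the structures, as it is in the modal logic K4 and in description logics with transitive roles. We ask what this costs.

The fragment goes back to Quine \cite{Qui69}, and in its present form to Purdy \cite{Pur96}. Pratt-Hartmann, Szwast and Tendera \cite{PST19} showed that satisfiability for its $m$-variable part ($m\geq3$) is $\lfloor m/2\rfloor$-\NExp-hard and in $(m{-}2)$-\NExp. Transitivity was then studied by Pratt-Hartmann and Tendera. One transitive relation preserves the finite model property \cite{PT19}. With equality that property is lost, but satisfiability is in $m$-\NExp{} and finite satisfiability is in $(m{+}1)$-\NExp{} \cite{PT22}. With counting quantifiers instead of equality, both problems are in $(m{+}1)$-\NExp{} \cite{PT23}. The last paper also proves \ExpSp-hardness for two variables without counting. A second transitive relation brings undecidability as soon as equality or counting is present \cite{PT22,PT23}. For one transitive relation, these upper and lower bounds do not meet at any $m\geq2$.

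In this paper we close all of these gaps (Table~\ref{tab}). Our upper bounds also cover equality and counting together, a combination for which we know of no earlier bound.

\begin{table}[b]
\centering
\begin{tabular}{|l||c||c|c|}
\hline
 & earlier upper bound & $m=2$ & $m\geq3$\\
\hline\hline
plain & $m$-\textsc{NExp} \cite{PT22} & \ExpSp & $(m{-}1)$-\textsc{NExp}\\
\hline
equality & $m$-\textsc{NExp}; finite: $(m{+}1)$-\textsc{NExp} \cite{PT22} & \ExpSp & $(m{-}1)$-\textsc{NExp}\\
\hline
counting & $(m{+}1)$-\textsc{NExp} \cite{PT23} & 2-\textsc{NExp} & $(m{-}1)$-\textsc{NExp}\\
\hline
both & -- & 2-\textsc{NExp} & $(m{-}1)$-\textsc{NExp}\\
\hline
\end{tabular}
\caption{The $m$-variable fluted fragment with one transitive relation. By Theorem~\ref{th:main}, satisfiability and finite satisfiability are both complete for the classes in the last two columns.}
\label{tab}
\end{table}

Our starting point is Kojelis's work on homogeneous models \cite{Koj25}. A fluted formula cannot compare the pair $ab$ with the pair $ba$, so the pairs leaving one element can be rewired without disturbing any other element. Kojelis uses this to make all elements of the same type behave alike. He suggests that the method may simplify the known procedures for transitivity, but does not address their complexity. The obstacle is that giving $b$ the successors of $a$ can break transitivity at the predecessors of $b$.

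Section~\ref{sec:three} overcomes this for three variables. Rewiring lets every element choose its $T$-witnesses as high as possible, which makes chains of witnesses short. Similar elements at the bottom of these chains can then stand in for one another, provided that we keep only their \emph{common} predecessors. Section~\ref{sec:more} lifts the resulting bound to more variables by local homogeneity. Section~\ref{sec:two} treats two variables without counting, and Section~\ref{sec:lower} proves the lower bounds.

\section{Preliminaries}\label{sec:prelim}

Signatures are relational and contain a distinguished binary predicate $T$. \emph{All structures interpret $T$ as a transitive relation.} We define sets of formulas $\FLC_=^{[\ell]}$, for $\ell\geq0$, as follows:
\begin{enumerate}
\item every atom whose argument list is a suffix of $x_1,\dots,x_\ell$ is in $\FLC_=^{[\ell]}$, with equality treated as a binary predicate;
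\item Boolean combinations of formulas in $\FLC_=^{[\ell]}$ are in $\FLC_=^{[\ell]}$;
\item if $\varphi\in\FLC_=^{[\ell+1]}$ and $n\geq1$, then $\exists_{[\geq n]}x_{\ell+1}\,\varphi$ is in $\FLC_=^{[\ell]}$.
\end{enumerate}
Subscripts are written in binary, and $\|\varphi\|$ is the length of $\varphi$. The sentences using at most $m$ variables form the logic $\FLC^m_=\pT$. We drop ``$=$'' when equality is not allowed, and ``$\mathcal C$'' when all subscripts are 1. The quantifiers $\exists$, $\forall$ and $\exists_{[=1]}$ are the usual abbreviations.

The arity of a predicate determines its arguments, so we usually omit variables and write $\forall^\ell$ for a block of $\ell$ universal quantifiers. Thus \eqref{eq:ex} reads $\forall(mgr\to\exists_{[\geq2]}(T\wedge\forall(client\to rec)))$. A sentence with $\ell{+}1$ variables is in \emph{normal form} if it is
\begin{equation}\label{eq:nf}
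\bigwedge_{r\in I^+}\forall^\ell\big(\alpha_r\to\exists_{[\geq n_r]}\gamma_r\big)\wedge\bigwedge_{r\in I^-}\forall^\ell\big(\alpha_r\to\neg\exists_{[\geq n_r]}\gamma_r\big),
\end{equation}
where all $\alpha_r$ and $\gamma_r$ are quantifier-free. Appendix~\ref{app} recalls the standard proof of the next lemma.

\begin{lemma}\label{lem:nf}
From an $\FLC_=^{\ell+1}\pT$-sentence we can compute, in polynomial time, a normal-form $\FLC_=^{\ell+1}\pT$-sentence satisfiable over the same domains. No new subscript other than 1 is introduced.
\end{lemma}

Our decision procedures begin by guessing the truth values of all proposition letters, so we assume that none occur.

A \emph{fluted $\ell$-type}, or simply \emph{$\ell$-type}, assigns a truth value to each predicate of arity at most $\ell$. We write $\ftp(\bar a)$ for the type of a tuple $\bar a$. The \emph{endpoint} of an $\ell$-type is the $(\ell{-}1)$-type obtained by forgetting the predicates of arity $\ell$. Thus $\ftp(a\bar b)$ has endpoint $\ftp(\bar b)$. All our rewiring rests on one observation. Once the predicates of smaller arity are fixed, each $\ell$-tuple may be given any $\ell$-type with the correct endpoint, independently of the other tuples. The only restriction arises for $\ell=2$, where we must respect equality and keep $T$ transitive.

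A 2-type in which equality is false is \emph{positive} if $T$ is true in it, and \emph{negative} otherwise. This is its \emph{sign}, and we use the same words for pairs of distinct elements. In a preorder $\leq$, we say that $b$ is \emph{above} $a$ if $a\leq b$, and \emph{strictly above} $a$ if also $b\not\leq a$. A \emph{cluster} is a maximal set of elements that are all above one another.

We shall need the theorem of Mendelsohn and Dulmage \cite{MD58}: if a finite bipartite graph has a matching covering a set $X$ on one side, and a matching covering a set $Y$ on the other side, then it has a matching covering $X\cup Y$.

\section{The Three-Variable Sub-fragment}\label{sec:three}

Throughout this section $\varphi$ is a normal-form $\FLC^3_=\pT$-sentence with greatest subscript $M$. Let $\Theta$ and $\Xi$ be the sets of 2-types and 3-types, and put
\[
K=M|\Xi|,\qquad k=K|\Theta|,\qquad h=(k+1)|\Theta|.
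\]
These numbers are $2^{O(\|\varphi\|)}$, and $K\geq2$. The \emph{profile} of an element $a$ is the function $\rho_a\colon\Theta\to[0,K]$ given by $\rho_a(\tau)=\min(K,|\{b\mid\ftp(ab)=\tau\}|)$.

We first dispose of the ternary predicates. Say that $\rho\colon\Theta\to[0,K]$ \emph{supports} $\pi\in\Theta$ if there is a function $g\colon\Xi\to[0,K]$ such that
\begin{itemize}
\item for each $\tau\in\Theta$, the values of $g$ on the 3-types with endpoint $\tau$ sum to $\rho(\tau)$; and
\item whenever $\pi\models\alpha_r$, the sum $\sum_{\xi\models\gamma_r}g(\xi)$ is at least $n_r$ if $r\in I^+$, and less than $n_r$ if $r\in I^-$.
\end{itemize}
Suppose that the predicates of arity at most 2 have been interpreted. To satisfy $\varphi$ at a pair $ab$, we must choose, for every $c$, a 3-type for $abc$ with endpoint $\ftp(bc)$. The choices for different pairs $ab$ are independent. Success depends only on how often each 3-type is chosen, counted up to $M$. If at least $K$ objects are distributed among the 3-types with endpoint $\tau$, then one of these types receives at least $M$. Any other collection of at least $K$ objects can therefore be distributed with the same counts up to $M$: reproduce the truncated counts, and give the surplus to that type. We have shown the following.

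\begin{lemma}\label{lem:support}
A structure for the predicates of arity at most 2 expands to a model of $\varphi$ if and only if $\rho_b$ supports $\ftp(ab)$ for all elements $a,b$.
\end{lemma}

We next forget the 2-types of individual pairs. In the profile $\rho$ of an element, exactly one 2-type in which equality is true has a non-zero value, and that value is 1. We call this type $\tau_\rho$. A function $\rho$ of this form \emph{accepts} $\pi$ if it supports $\pi$ and $\pi$ has the same endpoint as $\tau_\rho$. Let $\cP$ be the set of functions $\rho$ of this form that accept $\tau_\rho$. We call $\rho$ \emph{reflexive} if $T$ is true in $\tau_\rho$, and we call $\tau$ \emph{large} for $\rho$ if $\rho(\tau)=K$.

Consider a non-empty preordered set $(B,\leq)$ in which each element $a$ carries some $\rho_a\in\cP$, and some elements are \emph{marked}. A marked element will represent infinitely many elements of a model. A pair $ab$ of distinct elements is positive if $a\leq b$, and negative otherwise. We use the following terms.
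\begin{itemize}
\item A type $\tau$ \emph{fits} $ab$ if $a\neq b$, $\tau$ has the sign of $ab$, and $\rho_b$ accepts $\tau$.
\item An element $b\neq a$ is \emph{easy} for $a$ if some type that is large for $\rho_a$ fits $ab$. Otherwise it is \emph{hard} for $a$.
\item A \emph{slot} of $a$ is a pair $(\tau,i)$, where $\tau$ is positive or negative and $1\leq i\leq\rho_a(\tau)$. The slot has the sign of $\tau$, and it \emph{suits} $b$ if $\tau$ fits $ab$. Each element has fewer than $k$ slots.
\item A set $X\subseteq B$ \emph{fills} a set of slots of $a$ if these slots can be assigned to distinct members of $X$ that they suit.
\end{itemize}
No element suits both a positive and a negative slot of $a$, so the two signs can be filled separately. We call $B$ a \emph{skeleton} if the following hold.
\begin{description}
\item[(S1)] For each $a$, the elements hard for $a$ are unmarked, and they can be assigned to distinct slots of $a$ that suit them.
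\item[(S2)] Each cluster is wholly marked or wholly unmarked. An unmarked cluster with at least two elements has only reflexive profiles. For all $a,b$ in a marked cluster, possibly equal, $\rho_b$ accepts both a positive and a negative type that are large for $\rho_a$.
\end{description}
Every non-empty subset of a skeleton is a skeleton. A skeleton is \emph{complete} if it fills all slots of all its elements. Thus (S1) expresses the upper bounds imposed by the profiles, and completeness expresses the lower bounds. By Lemma~\ref{lem:support}, any model of $\varphi$, preordered by the reflexive closure of $T$, is a complete skeleton without marks.

For the converse we turn marked clusters into infinite ordered sets, as in Segerberg's bulldozing \cite{Seg71}. A \emph{ladder} is a set $F\times\Z$, with $F$ finite, in which $T$ holds from $(a,i)$ to a different element $(b,j)$ exactly when $i<j$. The 1-type of $(a,i)$, and whether it has a $T$-loop, depend only on $a$. A \emph{block model} is a model partitioned into finitely many \emph{blocks}, each a finite cluster or a ladder, such that $T$ between different blocks is given by a strict partial order on the blocks.

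\begin{lemma}\label{lem:build}
If there is a finite complete skeleton $B$, then $\varphi$ has a block model. If $B$ has no marks, then $\varphi$ has a model with domain $B$.
\end{lemma}
\begin{proof}
Replace each marked cluster $F$ by the ladder $F\times\Z$, in which $(a,i)$ inherits the profile of $a$ and its relation to all other clusters. Let $T$ consist of the positive pairs and the loops at elements with reflexive profiles. By (S2), $T$ is transitive. Give each element $a$ the endpoint of $\tau_{\rho_a}$ as its 1-type.

Fix an element $a$. By (S1) and (S2), all ladder elements other than $a$ are easy for $a$, so its hard elements can still be matched to its slots. Its slots can still be filled, since a marked element used for this purpose can be replaced by a copy of the right sign. Apply the Mendelsohn--Dulmage theorem to the union of these two finite matchings. We obtain one matching that covers all slots and all hard elements.

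Set $\ftp(aa)=\tau_{\rho_a}$. If $b$ is matched to $(\tau,i)$, set $\ftp(ab)=\tau$. Every other $b$ is easy, and we give $ab$ a fitting type that is large for $\rho_a$. Then $a$ has profile $\rho_a$, and $\rho_b$ accepts $\ftp(ab)$ for every $b$. We do this for each $a$ independently and apply Lemma~\ref{lem:support}.
\end{proof}

Our task is now to find a small complete skeleton. The first step removes the need for infinite chains of positive witnesses. Call a subset of a skeleton \emph{closed} if it fills the positive slots of each of its members. Unions of closed sets are closed.

\begin{lemma}\label{lem:closed}
If $\varphi$ is satisfiable, then there is a complete skeleton in which every element belongs to a finite closed set.
\end{lemma}
\begin{proof}
Regard a model of $\varphi$ as a complete skeleton $A$. For $\rho\in\cP$, let $u_a(\rho)$ be the number of elements of profile $\rho$ above $a$, and $v_a(\rho)$ the number of those not above $a$, both counted up to $k{+}1$. Call $(u_a,v_a)$ the \emph{view} of $a$. Fewer than $k$ elements $b$ have a type $\ftp(ab)$ that is not large for $\rho_a$. Hence:
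\begin{description}
\item[($*$)] If $u_a(\rho)=k{+}1$, then $\rho$ accepts a positive type large for $\rho_a$. If $v_a(\rho)=k{+}1$, then $\rho$ accepts a negative type large for $\rho_a$.
\end{description}
A \emph{layer} consists of all elements with a given view. If $a\leq b$, then $u_a\geq u_b$ and $v_a\leq v_b$ pointwise. So the finitely many layers are partially ordered, and an ascending chain never returns to a layer that it has left. Let $\Lambda(a)$ be the set of elements of $A$ above $a$ in its layer, and $P(a)$ the set of their profiles.

Call $z\in A$ \emph{deep} if each profile in $P(z)$ occurs at least $k{+}1$ times above $z$ and at least $k{+}1$ times strictly below $z$. For every deep $z$, add a marked cluster $F_z$ with $k{+}1$ elements of each profile in $P(z)$. For $a\in A$ and deep $z'\neq z$, put
\begin{itemize}
\item $a\leq F_z$ if $a\leq z$;
\item $F_z\leq a$ if $z\leq a$ and $a$ is outside the layer of $z$;
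\item $F_z\leq F_{z'}$ if $z\leq z'$ and $z'$ is outside the layer of $z$.
\end{itemize}
This is a preorder, since chains do not return to layers, and each $F_z$ is one of its clusters.

The view of $a\in A$ does not change. Indeed, let $\rho\in P(z)$. If $a\leq z$, then already $u_a(\rho)=k{+}1$. If $a\not\leq z$, then no element below $z$ is above $a$, so already $v_a(\rho)=k{+}1$. Next, each $f\in F_z$ has the view of $z$. The elements above $z$ but not above $f$ all have profiles in $P(z)$, and for these profiles both entries are $k{+}1$, for $f$ as well as for $z$. So $f$ has the same profile and view as some member of $\Lambda(z)$.

Thus every element of the enlarged set shares its profile and view with an element of $A$, and ($*$) holds for it. As there are fewer than $k$ slots, the profile and view determine whether the slots can be filled and whether the hard elements can be assigned to slots. Marked elements come in groups of $k{+}1$ with the same profile and cluster, so by ($*$) they are never hard. Condition (S2) for $F_z$ also follows from ($*$). We have a complete skeleton.

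We claim that above every element $x$ there is a cluster $F$ that is maximal in the layer of $x$. The clusters $F_z$ are maximal in their layers, so we may assume that $x\in A$ and that $\Lambda(x)$ contains no deep element. Suppose that $\Lambda(x)$ has no maximal cluster. Choose $y\in\Lambda(x)$ with $P(y)$ minimal, so that $P(w)=P(y)$ for all $w\in\Lambda(y)$. Then $\Lambda(y)$ contains an infinite strictly ascending chain on which every profile in $P(y)$ occurs infinitely often. A sufficiently late member of this chain is deep, a contradiction.

Finally, we find a finite closed set containing $x$ by downward induction on its layer. Take $F$ as in the claim. Choose a set $X$ of elements above $F$ with exactly $u_x(\rho)$ members of each profile $\rho$. For each profile, $X$ contains either all its occurrences above $x$ or $k{+}1$ of them. So $X$ fills the positive slots of $x$, and likewise those of each member of $F$. The members of $X\setminus F$ lie in higher layers and hence in finite closed sets. The union of these sets with $X\cup\{x\}$ is as required.
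\end{proof}

Negative witnesses may still lead to an infinite regress, which we cut off after $n$ rounds. An \emph{$n$-draft} is a finite skeleton $B$ with a \emph{depth} function $\delta\colon B\to[0,n]$ that takes the value 0 and has the following properties, where $B_i=\{b\mid\delta(b)\leq i\}$:
\begin{itemize}
\item $B_{\delta(a)}$ fills the positive slots of $a$; and
\item if $\delta(a)<n$, then $B_{\delta(a)+1}$ fills the negative slots of $a$.
\end{itemize}
If $\varphi$ is satisfiable, then $n$-drafts exist for all $n$. In the skeleton of Lemma~\ref{lem:closed}, choose non-empty finite closed sets $B_0\subseteq\dots\subseteq B_n$ such that each fills the negative slots of the members of the previous one. A finite model is itself an $n$-draft without marks, with all depths equal to 0. The next lemma bounds the size of a draft independently of $n$. Put
\[
D=(h+1)^h,\qquad E=(2|\cP|+1)^h,\qquad N=ED(EDk^2+1).
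\]
Since $|\cP|\leq(K+1)^{|\Theta|}$, the number $N$ is doubly exponential in $\|\varphi\|$.

\begin{lemma}\label{lem:merge}
If there is an $n$-draft, then there is one with at most $N$ elements. The same holds for $n$-drafts without marks.
\end{lemma}
\begin{proof}
Let $B$ be a smallest draft of the kind in question. Choose a linear order $\prec$ on $B$ by listing the clusters in an order compatible with $\leq$, and listing each cluster by decreasing depth.

For $a\in B$ and positive $\tau$, call $b$ a \emph{candidate} if $b\in B_{\delta(a)}$ and $\tau$ fits $ab$. Let $W_\tau(a)$ consist of the $k$ last candidates, or of all candidates if there are fewer. The union $W^+(a)$ of these sets fills the positive slots of $a$. To see this, take any filling from $B_{\delta(a)}$. If a slot $(\tau,i)$ is assigned outside $W_\tau(a)$, then $|W_\tau(a)|=k$, and the slot can be moved to an unused member of that set. Also fix a set $W^-(a)\subseteq B_{\delta(a)+1}$ that fills the negative slots of $a$ with no element to spare. If $\delta(a)=n$, take $W^-(a)=\emptyset$.

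Form a directed graph with edges from each $a$ to the members of $W^+(a)$. Edges go upwards in $\leq$ and do not increase depth. Suppose that every member of a set $X$ has an incoming edge, and that of any two members one is reachable from the other. We claim that $|X|\leq h$. Fix $\tau$, and let $X_\tau$ consist of the members of $X$ that lie in some set $W_\tau(a)$. Let $b$ be the first of them, with $b\in W_\tau(a)$. Every other $b'\in X_\tau$ satisfies $b\leq b'$ and $\delta(b')\leq\delta(b)$. This is clear if $b'$ is reachable from $b$. Otherwise $b'\leq b$ and $b\prec b'$, and it follows from the choice of $\prec$. So all members of $X_\tau\setminus\{a\}$ are candidates for $a$ and $\tau$, and none precedes $b$. Hence $|X_\tau|\leq k+1$, which proves the claim.

It follows that strongly connected components have at most $h$ elements, and that simple paths have at most $h$ edges. Out-degrees are at most $h$, so each element reaches at most $D$ elements. Each component lies within a cluster and has constant depth. Call a component a \emph{source} if no edge enters it from outside. Two sources are \emph{alike} if some bijection between them preserves profiles and marks. This equivalence relation has at most $E$ classes. Two distinct sources \emph{clash} if, for some $a$, both meet $\{a\}\cup W^-(a)$.

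We show that any two distinct sources that are alike must clash. Suppose that $Q$ and $Q'$ do not. Assume $\delta(Q')\leq\delta(Q)$, and let $g\colon Q'\to Q$ preserve profiles and marks. We let $Q'$ stand in for both. Put $B'=B\setminus Q$, and obtain $\leq'$ from the restriction of $\leq$ by removing all pairs $ab$ with
\[
a\notin Q',\qquad b\in Q',\qquad a\not\leq Q.
\]
To check transitivity, let $a\leq'b\leq'c$. Only the case $a\notin Q'$, $c\in Q'$ needs attention. If $b\in Q'$, then $a\leq Q$ by definition. If $b\notin Q'$, then $a\leq b\leq Q$. In both cases $a\leq'c$. The new clusters are subsets of old ones, so (S2) holds. The depth 0 is still attained.

For each $a\in B'$ we define an injection $f_a\colon B'\to B$ that fixes $a$. We need the new sign of $ab$ to be the old sign of $af_a(b)$, and the range of $f_a$ to contain $W^+(a)\cup W^-(a)$.
\begin{itemize}
\item Suppose that $a\not\leq Q$ and that $\{a\}\cup W^-(a)$ misses $Q'$. Let $f_a$ be $g$ on $Q'$ and the identity elsewhere. The new pairs from $a$ to $Q'$ and the old pairs from $a$ to $Q$ are all negative. The range is $B\setminus Q'$, which contains $W^-(a)$ by assumption and $W^+(a)$ because $Q'$ is a source.
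\item Otherwise, let $f_a$ be the identity. We have $a\leq Q$, or $a\in Q'$, or $a\not\leq Q'$, so no pair leaving $a$ was removed. The set $W^+(a)$ misses the source $Q$. The set $W^-(a)$ misses $Q$ either because $a\leq Q$, or because $\{a\}\cup W^-(a)$ meets $Q'$ and there is no clash.
\end{itemize}
In both cases $f_a$ preserves profiles and marks, and $\delta(b)\leq\delta(f_a(b))$ for all $b$. So (S1) is inherited along $f_a$, and the preimages of $W^+(a)$ and $W^-(a)$ fill the slots of $a$ at the required depths. Thus $B'$ is a smaller $n$-draft, a contradiction.

Let $t$ be the largest number of mutually alike sources. Every element is reachable from a source, so $|B|\leq tED$. Each element is responsible for at most $k^2/2$ clashing pairs. Therefore $t(t-1)\leq|B|k^2\leq tEDk^2$. This gives $t\leq EDk^2+1$ and $|B|\leq N$.
\end{proof}

Apply the lemma with $n=N$. The depth function of the resulting draft omits some value $j\in[1,N]$. Then $B_{j-1}=B_j$, and this set is a complete skeleton. Together with Lemma~\ref{lem:build}, we obtain the following.

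\begin{lemma}\label{lem:small}
The sentence $\varphi$ is satisfiable if and only if there is a complete skeleton with at most $N$ elements, in which case $\varphi$ has a block model. It is finitely satisfiable if and only if there is such a skeleton without marks.
\end{lemma}

To decide either problem, we compute $\cP$ and the acceptance relation by exhaustive search in doubly exponential time. We then guess a skeleton with at most $N$ elements. Condition (S2) is checked directly, while (S1) and completeness are bipartite matching problems.

\begin{theorem}\label{th:three}
Satisfiability and finite satisfiability for $\FLC^3_=\pT$ are in 2-\NExp.
\end{theorem}

\section{More Than Three Variables}\label{sec:more}

Further variables are removed one at a time, following the pattern of \cite{PST19}. We use Kojelis's version of this step \cite[Section~4]{Koj25}, which handles counting and leaves $T$ untouched. Its point is that all tuples $a\bar b$ with the same $\bar b$ and the same type may behave like a single representative. We include the short argument.

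Let $\varphi$ be as in \eqref{eq:nf}, with $\ell\geq3$. For each $\ell$-type $\pi$, take a new predicate $q_\pi$ of arity $\ell{-}1$ and, for each predicate $P$ of arity $\ell{+}1$, a new predicate $P_\pi$ of arity $\ell$. Let $\gamma_r^\pi$ be $\gamma_r$ with every such $P$ replaced by $P_\pi$. Define $\psi$ as the conjunction, over all $\pi$, of
\[
\forall^\ell(\pi\to q_\pi)\ \wedge
\bigwedge_{r\in I^+}^{\pi\models\alpha_r}\forall^{\ell-1}\big(q_\pi\to\exists_{[\geq n_r]}\gamma_r^\pi\big)\ \wedge
\bigwedge_{r\in I^-}^{\pi\models\alpha_r}\forall^{\ell-1}\big(q_\pi\to\neg\exists_{[\geq n_r]}\gamma_r^\pi\big).
\]
Given a model of $\varphi$, let $q_\pi(\bar b)$ hold when $\ftp(a\bar b)=\pi$ for some $a$. In that case fix one such $a$, and let $P_\pi(\bar bc)$ hold exactly when $P(a\bar bc)$ does. This yields a model of $\psi$. Conversely, given a model of $\psi$, let $P(a\bar bc)$ hold exactly when $P_\pi(\bar bc)$ does, where $\pi=\ftp(a\bar b)$ in the original signature. Then $q_\pi(\bar b)$ holds, and $a\bar bc$ satisfies $\gamma_r$ if and only if $\bar bc$ satisfies $\gamma_r^\pi$. This yields a model of $\varphi$.

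So $\psi$ has one variable fewer, has size $2^{O(\|\varphi\|)}$, and is satisfiable over the same domains as $\varphi$. After $m{-}3$ such steps, each preceded by Lemma~\ref{lem:nf}, we can apply the results of Section~\ref{sec:three}.

\begin{theorem}\label{th:upper}
For $m\geq3$, satisfiability and finite satisfiability for $\FLC^m_=\pT$ are in $(m{-}1)$-\NExp. Every finitely satisfiable sentence has a model of at most $(m{-}1)$-fold exponential size.
\end{theorem}

\section{Two Variables Without Counting}\label{sec:two}

Without counting, most blocks can be duplicated. For two variables this lets us unfold a model into a forest and inspect it one branch at a time, in the spirit of Kiero\'nski's bound for one-way transitive guards \cite{Kie06}. As in the certificates of \cite{PT19}, we record which 1-types occur above each point. The main difficulty is to bound chains of negative witnesses.

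Fix a normal-form $\FL^2_=\pT$-sentence $\varphi$ with $R\geq1$ conjuncts, and let $\Pi$ be the set of 1-types. A 2-type is \emph{allowed} for $\pi\in\Pi$ if it falsifies $\gamma_r$ for every $r\in I^-$ with $\pi\models\alpha_r$. A pair of 1-types $(\pi,\pi')$ is \emph{barred} if no positive type with endpoint $\pi'$ is allowed for $\pi$. It is \emph{forced} if no negative type with that endpoint is allowed for $\pi$.

Consider a structure for $T$ and the unary predicates. An element $a$ of 1-type $\pi$ is \emph{served} in a set $X\ni a$ if the pairs $ab$ with $b\in X$ can be given types that agree with the structure, are allowed for $\pi$, and include a type entailing $\gamma_r$ for each $r\in I^+$ with $\pi\models\alpha_r$. For fixed $a$, this depends only on the numbers of elements of each 1-type and sign in $X\setminus\{a\}$, counted up to $R$. Since different elements can be rewired independently, we have the following.

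\begin{lemma}\label{lem:served}
A structure for $T$ and the unary predicates expands to a model of $\varphi$ if and only if no positive pair has barred 1-types, no negative pair has forced 1-types, and every element is served in some set.
\end{lemma}

Suppose that $\varphi$ is satisfiable. Adding a vacuous quantifier and applying Lemma~\ref{lem:small}, we obtain a block model. If $\varphi$ is finitely satisfiable, we take one without ladders. Call a block \emph{small} if the cluster, or the set $F$ of the ladder, has at most $R{+}1$ elements for each choice of 1-type and presence of a loop. By Lemma~\ref{lem:served} we may delete surplus elements and assume that all blocks are small.

List the blocks in an order compatible with their partial order. A block is \emph{special} if it is among the first $R$ blocks containing some 1-type, and \emph{ordinary} otherwise. There are $p\leq R|\Pi|$ special blocks. The \emph{epoch} $e(u)$ is $2i-1$ if $u$ is the $i$th special block, and $2i$ if $u$ is ordinary and preceded by exactly $i$ special blocks. The \emph{colour} of an element consists of its 1-type and the epoch of its block. Pairs of colours are barred or forced when their 1-types are.

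Let $\Omega$ be the set of colours that occur. Write $\col(u)$ for the set of colours in $u$, and $U(u)$ for the set of colours in blocks strictly above $u$. For $c\in\Omega$, let $U_c$ be the union of $\col(u)\cup U(u)$ over all blocks $u$ containing $c$. Every block $u$ satisfies the following.
\begin{description}
\item[(B1)] All colours in $U(u)$ have epoch at least $e(u)$, and greater than $e(u)$ if $u$ is special. No pair in $\col(u)\times U(u)$ is barred.
\item[(B2)] For each $c\in\col(u)$, we have $c\in\Omega$ and $\col(u)\cup U(u)\subseteq U_c$.
\item[(B3)] Let $(c,c')\in\col(u)\times\Omega$ be forced. Then either $c'$ has epoch greater than $e(u)$ and $U_{c'}\subseteq U(u)$, or $u$ is special and $c'$ has epoch $e(u)$.
\end{description}
Only (B3) needs an argument. Every block other than $u$ that contains the 1-type of $c'$ is strictly above $u$. This settles the case of special $u$. If $u$ is ordinary, then the first block containing that 1-type is special, and so comes after $u$. The first alternative follows.

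For each 1-type $\pi$, take the \emph{last} $R$ blocks that contain $\pi$ and are strictly above $u$. These are the \emph{upper helpers} of $u$. For each $\pi$, take also the \emph{first} $R$ blocks that contain $\pi$ and are neither $u$ nor above $u$. These are its \emph{side helpers}. In both cases we take all such blocks if there are fewer than $R$. The following are immediate.
\begin{description}
\item[(B4)] Every upper helper $w$ satisfies $\col(w)\cup U(w)\subseteq U(u)$.
\item[(B5)] Every special side helper $w$ satisfies $w\neq u$ and $\col(w)\cap U(u)=\emptyset$. For every ordinary side helper $w$, no pair in $(\col(u)\cup U(u))\times\col(w)$ is forced.
\item[(B6)] Every element of $u$ is served in the union of $u$ and its helpers, when pairs into upper helpers are positive and pairs into side helpers are negative.
\end{description}

Consider a sequence of blocks in which each is an ordinary helper of the previous one. In a run of consecutive upper steps, at most $R$ helpers are chosen for any one 1-type, since they ascend strictly and the first is already among the last $R$. So the run has length at most $R|\Pi|$, and it does not decrease the epoch. A side step from $u$ to $w$, chosen for $\pi$, strictly increases the epoch. Indeed, the first $R$ blocks containing $\pi$ are special and precede $w$. As $w$ was chosen nonetheless, one of them is $u$ or is above $u$. The whole sequence therefore has at most $(R|\Pi|+1)^2$ steps.

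A \emph{certificate} consists of a number $p\in[1,R|\Pi|]$, sets of colours $\Omega\subseteq\Pi\times[1,2p]$ and $(U_c)_{c\in\Omega}$, and a forest of height at most $(R|\Pi|+1)^2$. Each node $u$ carries a small block, an epoch and a set of colours $U(u)$. There are $p$ roots, called special, with epochs $1,3,\dots,2p-1$. The other nodes are called ordinary and have even epochs. Each node has two disjoint sets of at most $R|\Pi|$ helpers, upper and side, which together consist of its children and some roots. We require (B1)--(B6) at every node. By unfolding the helper relation from each special block, stopping at special helpers, we have shown the following.

\begin{lemma}\label{lem:cert1}
If $\varphi$ is satisfiable, then it has a certificate. If $\varphi$ is finitely satisfiable, then it has a certificate without ladders.
\end{lemma}

\begin{lemma}\label{lem:cert2}
If $\varphi$ has a certificate, then it has a model, which is finite if the certificate has no ladders.
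\end{lemma}
\begin{proof}
Draw an edge from $u$ to $w$ if $w$ is an upper helper of $u$, or if $w\neq u$ and some pair in $\col(u)\times\col(w)$ is forced. Every edge satisfies $\col(w)\cup U(w)\subseteq U(u)$. For the first kind this is (B4). For the second kind it follows from (B2) and (B3), since no other node shares the epoch of a special node. The inclusion then holds along all non-empty paths.

By (B1) and (B3), epochs never decrease along edges. They increase along edges of the second kind and along edges leaving special nodes. So a cycle would consist of edges from parents to children, which is impossible. Reachability is therefore a strict partial order on the nodes. Take the disjoint union of their blocks, and define $T$ between different blocks by this order.

We check the conditions of Lemma~\ref{lem:served}. Pairs within a block are covered by (B6). Between blocks, positive pairs are not barred, by (B1), and negative pairs are not forced, by construction. In view of (B6), it remains to show that no side helper $w$ of $u$ is reachable from $u$. For special $w$ this holds because $\col(w)\cap U(u)=\emptyset$. An ordinary side helper $w$ is not an upper helper of any node. The last edge of a path from $u$ to $w$ would thus come from a forced pair in $(\col(u)\cup U(u))\times\col(w)$, contrary to (B5).
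\end{proof}

The height, the branching and the size of node labels in a certificate are all exponential in $\|\varphi\|$. Conditions (B1)--(B6) involve only a node, its children, the roots, and the sets $\Omega$ and $U_c$. We can therefore guess and check a certificate depth first in exponential space. Savitch's theorem gives the following.

\begin{theorem}\label{th:two}
Satisfiability and finite satisfiability for $\FL^2_=\pT$ are in \ExpSp.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

Given $n\geq1$, put $t_1=2^n$ and $t_{j+1}=2^{t_j}$. An instance of the \emph{$j$-tiling problem} consists of $n$ in unary, a finite set of tiles with horizontal and vertical compatibility relations, and an initial tile. It asks whether the torus $(\Z/t_j\Z)^2$ can be tiled with the initial tile at the origin. For fixed $j$ this problem is $j$-\NExp-complete (see \cite[Section~6.1]{BGG97}). In both reductions below, every model yields a tiling and every tiling yields a finite model. They therefore apply to satisfiability and finite satisfiability alike.

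We shall freely use an atom $P(x_1,\dots,x_\ell)$ in the scope of the quantifier for $x_{\ell+1}$. It stands for a new predicate $P'$ of arity $\ell{+}1$, defined by $\forall^\ell((P\to\forall P')\wedge(\neg P\to\forall\neg P'))$.

We start with two variables and counting. Kazakov and Pratt-Hartmann \cite{KP09} force a product of two trees in graded modal logic over transitive frames. We use the same idea with trees of depth $L=2^n$. Let $\Sigma=\{0,1\}^2$. A word in $\Sigma^L$ encodes a point of the torus of side $t_2$, least significant bits first. Fix a deterministic finite automaton that reads two such words $s,s'$ in parallel. Its final state should tell whether $s$ is the origin, and whether $s'$ is equal to $s$, its right neighbour or its upper neighbour. Such an automaton exists independently of $n$.

Using polynomially many unary predicates, let every element store numbers $i,i'\in[0,L]$, letters $\sigma,\sigma'\in\Sigma$, tiles $d,d'$ and a state. Let $\alpha,\alpha'\in\Sigma\cup\{\varepsilon\}$, not both empty. Call $b$ an \emph{$(\alpha,\alpha')$-child} of $a$ if
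\begin{itemize}
\item $T(a,b)$ holds, $i(b)=i(a)+|\alpha|$ and $i'(b)=i'(a)+|\alpha'|$; and
\item $\sigma(b)$ is the last letter of $\sigma(a)\alpha$, and $\sigma'(b)$ is the last letter of $\sigma'(a)\alpha'$.
\end{itemize}
The following statements form an $\FLC^2\pT$-sentence of polynomial size.
\begin{enumerate}
\item Some element has $i=i'=0$ and the initial state.
\item If $i(a)+|\alpha|\leq L$ and $i'(a)+|\alpha'|\leq L$, then $a$ has exactly one $(\alpha,\alpha')$-child.
\item If $i(a)=i'(a)$ and $\alpha,\alpha'\in\Sigma$, then the state of any $(\alpha,\alpha')$-child of $a$ results from that of $a$ by reading $(\alpha,\alpha')$.
\item If $T(a,b)$ and $i(a)=L$, then $d(b)=d(a)$. The same holds for $i'$ and $d'$.
\item If $i=i'=L$, then the tiles conform to the state: $d$ is initial, and $d,d'$ are equal, horizontally compatible or vertically compatible, whenever the state reports the corresponding fact.
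\end{enumerate}

Given a tiling, take all pairs $(s,s')$ of words of length at most $L$, with $T$ the componentwise prefix order. Each pair stores its lengths, its last letters, the tiles at $s$ and $s'$, and the state reached on $(s,s')$. Fixed default values are used where these are undefined. This is a finite model.

Conversely, take any model. By transitivity, an $(\alpha,\varepsilon)$-step and an $(\varepsilon,\alpha')$-step, in either order, lead to an $(\alpha,\alpha')$-child. That child is unique, so the steps commute. Starting from an element given by (1), we thus reach a well-defined element $z(s,s')$ for each pair of words. Let $s,s'\in\Sigma^L$. By (3), $z(s,s')$ carries the correct state. By (4), its tiles are $f(s):=d(z(s,\varepsilon))$ and $f'(s'):=d'(z(\varepsilon,s'))$. By (5), $f=f'$ and $f$ is a tiling. We have proved the following.

\begin{theorem}\label{th:lowcount}
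Satisfiability and finite satisfiability for $\FLC^2\pT$ are 2-\NExp-hard.
\end{theorem}

Now fix $m\geq3$. We work without equality and counting, and must handle numbers below $t_{m-1}$. As in \cite{PST19}, the bits of a number are indexed by smaller numbers and can be read from either end of a tuple. That construction spends two variables on each exponential. We spend one, by attaching numbers to tuples and certifying that two numbers differ by naming a position at which they do. The latter device is familiar from the colour reduction of Cole and Vishkin \cite{CV86}.

A \emph{register} of level $j\geq1$ and arity $\ell\geq1$, where $j+\ell\leq m$, is a symbol interpreted as a function from $\ell$-tuples to $\Z/t_j\Z$. We write $v[i]$ for the $i$th bit of $v$. For a tuple $\bar w$, let $\bar w\pre$ omit its last element and $\bar w\suf$ omit its first. A \emph{system} is an $\FL^m\pT$-sentence together with finitely many constraints of the following forms, each imposed on all tuples $\bar w$ of the appropriate length:
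\begin{align*}
\text{copy:}\quad& X(\bar w)=Y(\bar w\pre)\quad\text{or}\quad X(\bar w)=Y(\bar w\suf),\\
\text{zero:}\quad& P(\bar w)\leftrightarrow X(\bar w)=0,\\
\text{step:}\quad& P(\bar w)\to Y(\bar w)=X(\bar w)+1,\\
\text{differ:}\quad& P(\bar w)\to X(\bar w\pre)\neq Y(\bar w\suf),\\
\text{right read:}\quad& P(\bar w)\leftrightarrow X(\bar w\pre)[r(\bar w)],\\
\text{left read:}\quad& P(\bar w)\leftrightarrow X(\bar w\suf)[r(\bar w)].
\end{align*}
Here $P$ is a predicate, and $X,Y$ are registers of the same level $j$, which we call the level of the constraint. In a read, $j\geq2$ and $r$ is a register of level $j{-}1$.

\begin{lemma}\label{lem:reg}
From a system and $n$ in unary we can compute, in polynomial time, an $\FL^m\pT$-sentence $\psi$ with the following properties. Every model of $\psi$ expands to a solution of the system. Every solution with at least $t_{m-2}$ elements expands to a model of $\psi$.
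\end{lemma}
\begin{proof}
We eliminate the highest level $j$, assuming first that $j\geq2$.

Add a unary register $e$ of level $j{-}1$. As $j\leq m-1$, we can copy $e(a)$ and $e(b)$ to registers on the pair $ab$. A step constraint and a conjunct $\forall\exists P$ then say that for every $a$ there is a $b$ with $e(b)=e(a)+1$. This holds exactly when $e$ is surjective, which can be arranged on any domain with at least $t_{m-2}$ elements. By further copying, tuples of length up to $m-j+1$ have registers holding the $e$-values of their first and last elements. So for every register $X$ of level $j$, including those introduced below, we can add the reads
\[
X^{\rightarrow}(\bar wc)\leftrightarrow X(\bar w)[e(c)],\qquad X^{\leftarrow}(c\bar w)\leftrightarrow X(\bar w)[e(c)].
\]
Since $e$ is surjective, the other constraints of level $j$ can be replaced as follows.
\begin{itemize}
\item The copy $X(a\bar v)=Y(\bar v)$ becomes $X^{\rightarrow}(a\bar vc)\leftrightarrow Y^{\rightarrow}(\bar vc)$. The copy $X(\bar va)=Y(\bar v)$ becomes $X^{\leftarrow}(c\bar va)\leftrightarrow Y^{\leftarrow}(c\bar v)$.
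\item A zero constraint becomes $P\leftrightarrow\forall\neg X^{\rightarrow}$.
\item For a differ constraint, add a register $r$ of level $j{-}1$ on $\bar w$, and reads $P_1(\bar w)\leftrightarrow X(\bar w\pre)[r(\bar w)]$ and $P_2(\bar w)\leftrightarrow Y(\bar w\suf)[r(\bar w)]$. Require $P\to(P_1\oplus P_2)$, where $\oplus$ is exclusive disjunction.
\item For a step constraint, add a register $C$ of level $j$ on $\bar w$ to hold the carries. Using constraints of level $j{-}1$, define $r(\bar wc)=e(c)+1$ and $Z(\bar wc)\leftrightarrow r(\bar wc)=0$. Add the read $C^+(\bar wc)\leftrightarrow C(\bar w)[r(\bar wc)]$, and require
\[
C^+\leftrightarrow\big(Z\vee(C^{\rightarrow}\wedge X^{\rightarrow})\big)\qquad\text{and}\qquad P\to\forall\big(Y^{\rightarrow}\leftrightarrow(X^{\rightarrow}\oplus C^{\rightarrow})\big).
\]
\end{itemize}
All formulas are universally closed. Each new register has level and arity summing to at most $m$.

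Only reads now remain at level $j$. Let $X$ have level $j$ and arity $\ell$. For each left read of $X$, given by $P,r$, and each right read of $X$, given by $P',r'$, take a new predicate $P''$ and require
\[
\big(P(a\bar w)\oplus P'(\bar wc)\big)\to P''(a\bar wc),\qquad P''(a\bar wc)\to r(a\bar w)\neq r'(\bar wc).
\]
The first requirement uses $\ell+2\leq m$ variables. The second is a differ constraint of level $j{-}1$. Together they say that a left and a right read of the same position of $X(\bar w)$ agree, as they do in any solution. Now delete $X$ and its read constraints.

We can recover $X$ from a solution of the new system. For each $\bar w$, every position is read at least once from each side, by $X^{\leftarrow}$ and $X^{\rightarrow}$. Hence all reads of that position agree, and we take their common value as the corresponding bit of $X(\bar w)$. This completes the elimination of level $j$.

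Finally, a register of level 1 is replaced by $n$ predicates holding its bits. Constraints of level 1 then become fluted formulas of size polynomial in $n$, with at most $m$ variables. There are at most $m{-}1$ rounds, each with polynomial growth.
\end{proof}

We now write a system for an instance of the $(m{-}1)$-tiling problem. Every element carries one tile and unary registers $X,Y,X',Y'$ of level $m{-}1$, with $X'=X+1$ and $Y'=Y+1$. Using zero and differ constraints, we require the following for all $a,b$.
\begin{enumerate}
\item If $X(a)=Y(a)=0$, then $a$ carries the initial tile.
\item If the tiles of $a,b$ are not horizontally compatible, then $X'(a)\neq X(b)$ or $Y(a)\neq Y(b)$.
\item If the tiles of $a,b$ are not vertically compatible, then $X(a)\neq X(b)$ or $Y'(a)\neq Y(b)$.
\end{enumerate}
If every point of the torus occurs as a value of $(X,Y)$, then choosing one element for each point gives a tiling. We cannot obtain all points by asking for successors, because pairs have no registers of level $m{-}1$. This is where we use transitivity. Put $L=t_{m-2}$. Give every element two bits $p,q$ and a register $d$ of level $m{-}2$. The values $d(a)$ and $d(b)$ can be copied to the pair $ab$, so the following are expressible as well.
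\begin{enumerate}\setcounter{enumi}{3}
\item For each choice of the bits $p,q$, some element with $d=0$ has these bits.
\item If $d(a)+1\neq0$, then for each choice of the bits some $b$ with $T(a,b)$ and $d(b)=d(a)+1$ has these bits. Moreover, every element has a $T$-successor.
\item If $T(a,b)$, then $X(b)[d(a)]=p(a)$ and $Y(b)[d(a)]=q(a)$.
\end{enumerate}

Take a solution and a point $(x,y)$. By (4) and (5), there is a $T$-path $a_0,\dots,a_{L-1},b$ with $d(a_i)=i$, $p(a_i)=x[i]$ and $q(a_i)=y[i]$. Transitivity gives $T(a_i,b)$ for all $i$. By (6), $X(b)=x$ and $Y(b)=y$. So every point occurs, and there is a tiling.

Conversely, given a tiling, take the non-empty words over $\{0,1\}^2$ of length at most $L$, with $T$ the reflexive prefix order. Let $d$ be the length minus one, and let $(p,q)$ be the last letter. Let $(X,Y)$ be the point encoded by the word padded with zeros, and give the word the tile at that point. With the evident values for the auxiliary symbols, this is a finite solution with at least $L$ elements. Lemma~\ref{lem:reg} now gives the following.

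\begin{theorem}\label{th:low}
For $m\geq3$, satisfiability and finite satisfiability for $\FL^m\pT$ are $(m{-}1)$-\NExp-hard.
\end{theorem}

Satisfiability for $\FL^2\pT$ is \ExpSp-hard \cite{PT23}, and it coincides with finite satisfiability \cite{PT19}. Together with Theorems~\ref{th:three}, \ref{th:upper}, \ref{th:two}, \ref{th:lowcount} and~\ref{th:low}, this completes the classification.

\begin{theorem}\label{th:main}
With or without equality, satisfiability and finite satisfiability are
\begin{enumerate}
\item \ExpSp-complete for $\FL^2\pT$;
\item 2-\NExp-complete for $\FLC^2\pT$; and
\item $(m{-}1)$-\NExp-complete for $\FL^m\pT$ and $\FLC^m\pT$, for every $m\geq3$.
\end{enumerate}
\end{theorem}

\section{Discussion}

From three variables onwards, a transitive relation puts the fluted fragment one exponential above the $(m{-}2)$-\NExp{} bound of \cite{PST19}, and equality and counting add nothing further. With counting, two and three variables have the same complexity. This is because Lemma~\ref{lem:merge} tolerates doubly exponentially many profiles, as long as there are only exponentially many 2-types.

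The upper bounds depend on separating the two roles of a counting quantifier. Its upper bound survives the deletion of elements, its lower bound needs only a few witnesses, and a matching argument reconciles the two afterwards. Periodic counting quantifiers, as studied in \cite{Koj25}, admit no such separation, since deleting a single element may change a residue. Our method therefore leaves the following questions unanswered.
\begin{enumerate}
\item Is the fluted fragment with periodic counting and one transitive relation decidable? If so, does Theorem~\ref{th:upper} extend to it?
\item What is the complexity when $T$ must be the transitive closure of another binary predicate?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BGG97} E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.
\bibitem{CV86} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control}, 70(1), 1986.
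\bibitem{KP09} Y.~Kazakov and I.~Pratt-Hartmann. A note on the complexity of the satisfiability problem for graded modal logics. In \emph{LICS}, 2009.
\bibitem{Kie06} E.~Kiero\'nski. On the complexity of the two-variable guarded fragment with transitive guards. \emph{Information and Computation}, 204(11), 2006.
\bibitem{Koj25} D.~Kojelis. On homogeneous models of fluted languages. In \emph{CSL}, LIPIcs 326, 2025. arXiv:2411.19084.
\bibitem{MD58} N.~S. Mendelsohn and A.~L. Dulmage. Some generalizations of the problem of distinct representatives. \emph{Canadian Journal of Mathematics}, 10, 1958.
\bibitem{PST19} I.~Pratt-Hartmann, W.~Szwast, and L.~Tendera. The fluted fragment revisited. \emph{Journal of Symbolic Logic}, 84(3), 2019. arXiv:1812.06440.
\bibitem{PT19} I.~Pratt-Hartmann and L.~Tendera. The fluted fragment with transitivity. In \emph{MFCS}, 2019. arXiv:1906.09131.
\bibitem{PT22} I.~Pratt-Hartmann and L.~Tendera. The fluted fragment with transitive relations. \emph{Annals of Pure and Applied Logic}, 173(1), 2022. arXiv:2006.11169.
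\bibitem{PT23} I.~Pratt-Hartmann and L.~Tendera. Adding transitivity and counting to the fluted fragment. In \emph{CSL}, 2023. doi:10.4230/LIPIcs.CSL.2023.32.
\bibitem{Pur96} W.~C. Purdy. Fluted formulas and the limits of decidability. \emph{Journal of Symbolic Logic}, 61(2), 1996.
\bibitem{Qui69} W.~V. Quine. On the limits of decision. In \emph{Proceedings of the 14th International Congress of Philosophy}, volume III, 1969.
\bibitem{Seg71} K.~Segerberg. \emph{An Essay in Classical Modal Logic}. Uppsala, 1971.
\end{thebibliography}

\appendix
\section{Preliminaries}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:nf}]
Choose a subformula $\theta=\exists_{[\geq n]}x_{j+1}\,\chi$ with $\chi$ quantifier-free. Replace it by a new predicate $q$ of arity $j$, and add the conjuncts $\forall^\ell(q\to\theta)$ and $\forall^\ell(\neg q\to\neg\theta)$. In variable-free notation the first $\ell-j$ quantifiers are vacuous, so these conjuncts say exactly that $q$ and $\theta$ are equivalent. Repeat until the original sentence has become a Boolean combination $\varphi_0$ of proposition letters, and replace $\varphi_0$ by $\forall^\ell(\neg\varphi_0\to\neg\exists_{[\geq1]}\top)$. The result has the form \eqref{eq:nf}. It entails the original sentence, and every model of that sentence expands to a model of it.
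\end{proof}

\end{document}
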